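\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\Li}{\operatorname{Li}_2}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cA}{\mathcal A}
\newcommand{\D}{\mathbb D}
\newcommand{\br}[1]{\Big\langle #1\Big\rangle}

\begin{document}

\title{A Hardy--Ramanujan formula for partitions in an arbitrary rectangle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $p_n(N,M)$ count the partitions of $n$ into at most $M$ parts, each at most $N$. We prove an asymptotic formula for $p_n(N,M)$ with relative error $O(n^{-1/2})$, uniformly in all $N,M$ and $1\le n\le NM/2$. The exponent $1/2$ is sharp. This settles a conjecture of Jiang and Wang and removes the compactness assumption of Melczer, Panova and Pemantle. We also obtain an expansion to all orders, and uniform formulas for consecutive differences when $N,M\ge5$. In particular, for $N,M\ge 5$ the coefficients of the Gaussian polynomial are log-concave except for a bounded number at each end.
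\end{abstract}

\section{Introduction}

A partition of $n$ is a way of writing $n$ as an unordered sum of positive integers, called its parts. Hardy and Ramanujan \cite{HR} showed that the number $p(n)$ of partitions satisfies
\begin{equation}\label{eq:HR}
p(n)=\frac{e^{\pi\sqrt{2n/3}}}{4\sqrt3\,n}\left(1-\Big(\frac{\sqrt{3/2}}{\pi}+\frac{\pi}{24\sqrt6}\Big)\frac1{\sqrt n}+O\Big(\frac1n\Big)\right).
\end{equation}
Szekeres \cite{Sze} found the corresponding asymptotic formula for partitions with parts at most $N$. Other proofs are due to Canfield \cite{Can} and Romik \cite{Rom}.

Our subject is the number $p_n(N,M)$ of partitions of $n$ with at most $M$ parts, each at most $N$. Its behavior is known in several separate regimes. Tak\'acs \cite{Tak} gave a Gaussian approximation for $n$ near $NM/2$; see \cite{FvE} for saddle point expansions in the equivalent setting of the Wilcoxon--Mann--Whitney statistic. Stanley and Zanello \cite{SZ} treated fixed $N$ with $n$ proportional to $M$. Richmond \cite{Ric} treated $N$ and $M$ of order $\sqrt n\log n$.

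Two results are closest to ours. Jiang and Wang \cite{JW} proved an asymptotic formula with relative error $O(n^{-1/4+\epsilon})$ for $N,M\ge4\sqrt n$, and conjectured that it holds whenever $NM>2n$. Melczer, Panova and Pemantle \cite{MPP} obtained relative error $o(1)$ when $NM\ge 2n$ and $(N/\sqrt n,M/\sqrt n)$ stays in a compact subset of $(0,\infty)^2$. Under the further condition $|n-NM/2|/N\to\infty$, they also found the asymptotics of $p_n(N,M)-p_{n-1}(N,M)$. These results leave out thin rectangles, those with $\min(N,M)=o(\sqrt n)$.

Here we give one formula that holds for every rectangle, with a sharp uniform error term.

\subsection{Main results}

Since $p_n(N,M)=p_n(M,N)=p_{NM-n}(N,M)$, we lose nothing by assuming throughout that
\[
1\le N\le M,\qquad n\le NM/2 .
\]
Put
\[
\alpha=\frac N{\sqrt n},\qquad \beta=\frac M{\sqrt n},\qquad m=\min(N,\sqrt n).
\]
We first recall the main term of \cite{JW}. For $\alpha\beta>2$, let $g$ be the unique positive solution of
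\begin{equation}\label{eq:g}
g^2=\Li(1-e^{-\alpha g})+\Li(1-e^{-\beta g})-\Li(1-e^{-(\alpha+\beta)g}),
\end{equation}
where $\Li(x)=\sum_{k\ge1}x^k/k^2$. Set\footnote{The last denominator in $L$ is misprinted as $e^{\alpha g}-1$ in the arXiv version of \cite[Theorem 1]{JW}.}
\begin{align*}
K&=g+\frac1g\Big(\frac{\pi^2}6+\Li(e^{-(\alpha+\beta)g})-\Li(e^{-\alpha g})-\Li(e^{-\beta g})\Big),\\
L&=2g^2+\frac{(\alpha+\beta)^2g^2}{e^{(\alpha+\beta)g}-1}-\frac{\alpha^2g^2}{e^{\alpha g}-1}-\frac{\beta^2g^2}{e^{\beta g}-1},\\
\cA&=\cA_n(N,M)=\frac{g^2}{2\pi\sqrt L}\sqrt{\frac{1-e^{-(\alpha+\beta)g}}{(1-e^{-\alpha g})(1-e^{-\beta g})}}\cdot\frac{e^{\sqrt nK}}{n},
\end{align*}
and let $v=g/\sqrt n$ and $\sigma^2=n^{3/2}L/g^3$. For $\alpha\beta=2$ we use the limiting values
\[
g=v=0,\qquad \sigma^2=\frac{NM(N+M)}{12},\qquad \cA=\frac{\sqrt3}{\pi NM}\frac{(N+M)^{N+M}}{N^NM^M}.
\]
These definitions make sense for real $n\in(0,NM/2]$.

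Thin rectangles require one more factor. Let
\[
b_N(x)=\frac1{(N-1)!}\sum_{k=0}^N(-1)^k\binom Nk(x-k)_+^{N-1}
\]
be the density of a sum of $N$ independent uniform variables on $[0,1]$. Put
\[
\phi(\xi)=\log\frac{1-e^{-\xi}}{\xi},\qquad \mu(\xi)=-\phi'(\xi)=\frac1\xi-\frac1{e^\xi-1},\qquad \gamma_N=\frac{\sqrt{2\pi N}\,(N/e)^N}{N!},
\]
and define, for $\xi\ge0$,
\begin{align*}
R_N(\xi)&=\gamma_N\sqrt{2\pi N\phi''(\xi)}\;e^{-N(\phi(\xi)+\xi\mu(\xi))}\,b_N(N\mu(\xi)),\\
S_N(\xi)&=-N\phi''(\xi)\,(\log b_N)''(N\mu(\xi))\qquad(N\ge5).
\end{align*}
By Lemma \ref{lem:RS}, both functions lie between two positive absolute constants and equal $1+O(1/N)$, uniformly in $\xi$.

\begin{theorem}\label{thm:main}
For all integers $1\le N\le M$ and $1\le n\le NM/2$,
\begin{equation}\label{eq:main}
p_n(N,M)=R_N(\beta g)\,\cA_n(N,M)\Big(1+O\Big(\frac mn\Big)\Big).
\end{equation}
The implied constant is absolute, and $m/n\le n^{-1/2}$. In particular,
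\begin{equation}\label{eq:main2}
p_n(N,M)=\cA_n(N,M)\Big(1+O\Big(\frac1N+\frac1{\sqrt n}\Big)\Big).
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:exp}
There are functions $a_k(\alpha,\beta)=O_k(\min(\alpha,1)^{-k})$, given by \eqref{eq:ak}, such that for every $r\ge1$ and all $n,N,M$ as in Theorem \ref{thm:main},
\[
p_n(N,M)=\cA_n(N,M)\Big(1+\sum_{k=1}^{r-1}\frac{a_k(\alpha,\beta)}{n^{k/2}}+O_r(m^{-r})\Big).
\]
\end{theorem}

From now on we abbreviate $p_k=p_k(N,M)$.

\begin{theorem}\label{thm:diff}
Let $5\le N\le M$ and $1\le n\le NM/2$, and let $\tilde v$ be the value of $v$ when $n$ is replaced by $n-\frac12$. With absolute implied constants,
\begin{align}
\log\frac{p_n^2}{p_{n-1}p_{n+1}}&=\frac{S_N(\beta g)}{\sigma^2}\Big(1+O\Big(\frac mn\Big)\Big),\label{eq:second}\\
p_n-p_{n-1}&=\frac{p_n}M\,(\log b_N)'\big(N\mu(M\tilde v)\big)\Big(1+O\Big(\frac mn\Big)\Big)=\tilde v\,p_n\Big(1+O\Big(\frac1m\Big)\Big).\label{eq:first}
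\end{align}
\end{theorem}

In the next statement $n$ may lie on either side of $NM/2$.

\begin{corollary}\label{cor}
There are an absolute constant $C$ and constants $C_d$ such that, for $M\ge N$:
\begin{enumerate}
\item[(i)] if $N\ge5$, then $p_n^2>p_{n-1}p_{n+1}$ for $C\le n\le NM-C$;
\item[(ii)] if $N\ge C$, then $p_n^2\ge p_{n-1}p_{n+1}$ for $26\le n\le NM-26$;
\item[(iii)] if $N\ge C_d$ and $C_d\le n\le NM-d-C_d$, then the Jensen polynomial $\sum_{j=0}^d\binom djp_{n+j}Y^j$ has $d$ distinct real zeros.
\end{enumerate}
\end{corollary}

\begin{remark}
When $\alpha$ is bounded below, \eqref{eq:main2} is the formula conjectured in \cite{JW}, with $n^{-1/4+\epsilon}$ improved to $n^{-1/2}$. Without such a bound, the factor $R_N$ is needed. Indeed, $\beta g\to\infty$ as $M\to\infty$, and
\[
R_N(\infty)=\gamma_N^2=1-\frac1{6N}+O(N^{-2}).
\]
So the term $1/N$ in \eqref{eq:main2} cannot be reduced. If instead $N,M\to\infty$ with $n$ fixed, then $R_N\cA$ tends to the main term of \eqref{eq:HR}. So the uniform error $O(n^{-1/2})$ in \eqref{eq:main} cannot be reduced either.
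\end{remark}

\begin{remark}
The difference $p_n-p_{n-1}$ is the Kronecker coefficient indexed by $(M^N)$, $(M^N)$ and $(NM-n,n)$; see \cite{PP}. Formula \eqref{eq:first} extends \cite[Theorem 2]{MPP} to all aspect ratios and all the way to the middle coefficient. With Lemma \ref{lem:scale} it gives
\[
p_n-p_{n-1}\asymp\frac{NM+1-2n}{NM}\cdot\frac mn\,p_n\qquad(N\ge5,\ C\le n\le NM/2).
\]
\end{remark}

\begin{remark}
The number $5$ cannot be lowered. For $N=4$ and $M>n$, partial fractions express $p_n$ as a cubic with leading term $n^3/144$, plus $(-1)^nn/32+O(1)$. The left side of \eqref{eq:second} is then $(3+18(-1)^n+o(1))/n^2$, which is negative for large odd $n$. The number $26$ cannot be lowered because $p(25)^2<p(24)p(26)$. We have not computed $C$ or $C_d$.

For $p(n)$, the analogue of (ii) is due to Nicolas \cite{Nic} and DeSalvo and Pak \cite{DP}, and that of (iii) to Griffin, Ono, Rolen and Zagier \cite{GORZ}. Ono \cite{Ono} treated (iii) for $M/N$ bounded and $n$ within boundedly many standard deviations of $NM/2$.
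\end{remark}

As in \cite{JW}, we apply the saddle point method to the Gaussian polynomial. Two ingredients make it uniform. The first is a bound away from the saddle point that holds for all shapes (Lemma \ref{lem:minor}). The second is a comparison with a sum of $N$ uniform variables by means of the Schwarz lemma. Section \ref{sec:prelim} sets up the integral and proves the lemmas. Section \ref{sec:proof} proves the theorems.

\medskip
\noindent{\bf Notations:} We write $a\lesssim b$ for $a=O(b)$, and $a\asymp b$ when $a\lesssim b\lesssim a$. Implied constants never depend on $n,N,M$. They may depend on parameters declared fixed, such as the order of a derivative or of an expansion. The same applies to the small constant $c>0$, which may change from line to line. We set $x_+^k=x^k$ for $x>0$ and $x_+^k=0$ otherwise.

\section{Preliminaries}\label{sec:prelim}

In this section $n$ is any \emph{real} number in $[\frac12,NM/2]$. This extra freedom is used in the proof of \eqref{eq:first}.

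\subsection{Background}

For $\re z\ge0$ let $h_j(z)=\sum_kp_k(j,M)e^{-kz}$ and $P(z)=\sum_{l=0}^Me^{-lz}$. By \cite[Theorems 3.1 and 3.3]{And},
\begin{gather}
h_j(z)=\prod_{l=1}^j\frac{1-e^{-(M+l)z}}{1-e^{-lz}},\label{eq:prod}\\
H(t,z):=\sum_{j\ge0}h_j(z)t^j=\prod_{l=0}^M\frac1{1-te^{-lz}}=\exp\Big(\sum_{k\ge1}P(kz)\frac{t^k}k\Big)\qquad(|t|<1).\label{eq:H}
\end{gather}
Differentiating in $t$ gives Newton's identity
\begin{equation}\label{eq:newton}
jh_j(z)=\sum_{k=1}^jP(kz)h_{j-k}(z).
\end{equation}
We write $f=h_N$.

Let $\theta(u)=u/(e^u-1)=1+u\phi'(u)$ and $\kappa=-\theta'$. We have
\[
\theta''(u)=\frac{(u/2)\coth(u/2)-1}{2\sinh^2(u/2)}>0\quad(u>0),\qquad \theta''(0)=\frac16 .
\]
Hence $\kappa'<0$ on $[0,\infty)$, and $\kappa$ decreases from $\frac12$ to $0$.

The sector $\Omega=\{u:|\im u|\le\re u+2\}$ contains no point $2\pi ik$ with $k\ne0$. So $\phi$ and $\kappa$ are analytic on it, and their explicit forms give
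\begin{equation}\label{eq:phibound}
|\phi^{(k)}(u)|\lesssim(1+|u|)^{-k}\quad(k\ge1\text{ fixed}),\qquad|\kappa(u)|\lesssim e^{-\re u/2}\qquad(u\in\Omega).
\end{equation}
For $\xi\ge0$, the numbers $\mu(\xi)\in(0,\frac12]$ and $\phi''(\xi)$ are the mean and variance of the density proportional to $e^{-\xi x}$ on $[0,1]$. Since $\phi''(\xi)\sim\xi^{-2}$ at infinity, $\phi''(\xi)\asymp(1+\xi)^{-2}$.

\subsection{Setting up the integral}

For an expression $a(T)$ write $\langle a(T)\rangle=a(N+M)-a(N)-a(M)$. By \eqref{eq:prod},
\begin{equation}\label{eq:logf}
\log f(z)=\br{\log T!+\sum_{j=1}^T\phi(jz)}.
\end{equation}
With $B_k$ the Bernoulli numbers, define
\begin{align*}
\Phi(z)=\Phi_0(z)&=\br{T\log T+\int_0^T\phi(xz)\,dx},\qquad
\Phi_1(z)=\frac12\br{\log(2\pi T)+\phi(Tz)},\\
\Phi_k(z)&=\frac{B_k}{k!}\br{\frac{(k-2)!}{T^{k-1}}+z^{k-1}\big(\phi^{(k-1)}(Tz)-\phi^{(k-1)}(0)\big)}\qquad(k\ge2).
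\end{align*}
Differentiation gives
\begin{equation}\label{eq:double}
-\Phi'(z)=-\frac1z\br{\int_0^T\theta(xz)\,dx}=\int_0^N\!\!\int_0^M\kappa((x+y)z)\,dy\,dx .
\end{equation}
Thus $-\Phi'$ decreases strictly from $NM/2$ to $0$ on $[0,\infty)$, and there is a unique $v\ge0$ with $-\Phi'(v)=n$.

Since $\int_0^x\theta=\Li(1-e^{-x})$, for $v>0$ this equation is \eqref{eq:g} with $g=v\sqrt n$. So $v$ is the number defined in the introduction. For $z>0$ we have
\[
\Phi(z)=\frac1z\Big(\frac{\pi^2}6+\big\langle\Li(e^{-Tz})\big\rangle\Big),\qquad
z^3\Phi''(z)=-2z^2\Phi'(z)+\big\langle Tz\,\theta(Tz)\big\rangle .
\]
Hence $\Phi(v)+nv=\sqrt nK$ and $v^3\Phi''(v)=L$. It follows that
\begin{equation}\label{eq:A}
\sigma^2=\Phi''(v),\qquad \cA=\frac{e^{\Phi(v)+\Phi_1(v)+nv}}{\sqrt{2\pi}\,\sigma},
\end{equation}
and these identities also hold when $v=0$.

Put
\[
X(w)=\frac{f(v+iw)}{f(v)}e^{inw},\qquad \Psi(y)=\frac\sigma{\sqrt{2\pi}}\int_{-\pi}^\pi X(w)e^{i\sigma wy}\,dw .
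\]
The function $\Psi$ is real for real $y$. By Cauchy's formula, for every integer $k$,
\begin{equation}\label{eq:cauchy}
p_k=\frac{f(v)e^{kv}}{\sqrt{2\pi}\,\sigma}\,\Psi\Big(\frac{k-n}\sigma\Big).
\end{equation}
Because $v$ may vanish, we measure distances from the saddle point in units of
\[
s=v+\frac1M,\qquad\text{and we set}\quad\D=\{z:|z-v|\le s/2\}.
\]
If $z\in\D$ and $0\le t\le2M$, then $|tz-tv|\le tv/2+1$. Therefore
\begin{equation}\label{eq:sector}
tz\in\Omega,\qquad \re(tz)\ge ts/2-2,\qquad 1+|tz|\asymp1+ts .
\end{equation}
In particular, \eqref{eq:logf} and all the $\Phi_k$ are analytic on $\D$.

\subsection{Auxiliary lemmas}

The first lemma determines the sizes of all the parameters. We use it freely afterwards.

\begin{lemma}\label{lem:scale}
We have
\[
m\asymp\min(N,1/s),\qquad s\asymp\frac mn\le\frac1m,\qquad\sigma^2\asymp\frac m{s^2},\qquad v\asymp s\Big(1-\frac{2n}{NM}\Big),
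\]
and $|\Phi'(z)|\lesssim m/s$ on $\D$.
\end{lemma}

\begin{proof}
Let $m'=\min(N,1/s)$. By \eqref{eq:phibound} and \eqref{eq:sector}, the last integrand in \eqref{eq:double} is $O(e^{-(x+y)s/4})$ on $\D$. So $|\Phi'|\lesssim m'/s$ there, and $\sigma^2\lesssim m'/s^2$ by Cauchy's estimate.

At $z=v$, restrict the positive double integrals for $-\Phi'$ and $\Phi''$ to $0\le x\le m'$ and $1/(2s)\le y\le1/s$. There $(x+y)v\le2$, so $\kappa\gtrsim1$ and $-\kappa'\gtrsim1$. This proves $n\asymp m'/s$ and $\sigma^2\asymp m'/s^2$. If $N\le1/s$, then $n\gtrsim N^2$ and $m\asymp N$. Otherwise $\sqrt n\asymp1/s<N$. In both cases $m\asymp m'$.

If $Mv\le1$, then $s\asymp1/M$, and \eqref{eq:double} gives $NM/2-n\asymp NM\cdot Mv$. If $Mv>1$, then $s\asymp v$, and $NM/2-n\asymp NM$ by monotonicity. This proves the estimate for $v$.
\end{proof}

The next lemma describes $f$ near the saddle point. It extends \cite[Lemma 2.3]{JW} to all orders and to small $N|z|$.

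\begin{lemma}\label{lem:EM}
For $z\in\D$ and fixed $r\ge1$,
\begin{align}
\log f(z)&=\sum_{k=0}^{2r}\Phi_k(z)+O(m^{-2r}),\label{eq:EM1}\\
\log f(z)&=\Phi(z)+\Phi_1(z)+\log\gamma_N+O(s).\label{eq:EM2}
\end{align}
Moreover $\Phi_k(z)-\Phi_k(v)=O(m^{1-k})$ for $k=0,1$, and $\Phi_k(z)=O(m^{1-k})$ for fixed $k\ge2$.
\end{lemma}

\begin{proof}
Let $T\in\{N,M,N+M\}$. Since $\phi(0)=0$, the Euler--Maclaurin formula shows that $\sum_{j=1}^T\phi(jz)$ equals
\[
\int_0^T\phi(xz)\,dx+\frac{\phi(Tz)}2+\sum_{k=2}^{2r}\frac{B_k}{k!}z^{k-1}\big(\phi^{(k-1)}(Tz)-\phi^{(k-1)}(0)\big)
\]
up to a remainder. By \eqref{eq:phibound} and \eqref{eq:sector}, the remainder is
\[
\lesssim s^{2r+1}\int_0^\infty(1+xs)^{-2r-1}\,dx\lesssim s^{2r},
\]
and the $k$th term of the sum is $O(s^{k-1})$. Now add Stirling's series for $\log T!$. Since $s$ and $1/T$ are $O(1/m)$, we get \eqref{eq:EM1} and the bounds for $k\ge2$.

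For \eqref{eq:EM2}, keep $N!$ exact and use Stirling's formula only for $M!$ and $(N+M)!$, with error $O(1/M)=O(s)$. The bounds for $k=0,1$ follow from $|\Phi'|\lesssim m/s$ and $|\Phi_1'|\lesssim\max_TT/(1+Ts)\le1/s$.
\end{proof}

To estimate $f$ away from the saddle point, we begin with the contribution of a single part. Put
\[
\psi_T(w)=\int_0^Te^{-x(v+iw)}\,dx\Big/\int_0^Te^{-xv}\,dx .
\]

\begin{lemma}\label{lem:one}
There is an absolute $c_0>0$ such that, with $\varrho(w)=(1+c_0w^2/s^2)^{-1/2}$,
\[
|\psi_T(w)|\le\varrho(w)\qquad(w\in\mathbb R,\ M\le T\le2M).
\]
If $s$ is smaller than an absolute constant, then also $P(v)\asymp1/s$, and $|P(v+iw)|/P(v)\le\varrho(w)$ for $|w|\le\pi$.
\end{lemma}

\begin{proof}
Each ratio has the form $\rho=|\mathbb Ee^{-iwY}|$, where $Y$ has weights proportional to $e^{-xv}$ on $[0,T]$ or on $\{0,\dots,M\}$. The weights are at least $e^{-1}$ on $[0,1/s]$, and the total weight is $\asymp1/s$. The numerators are $O(1/|w|)$. So $\rho\le C_1s/|w|$ with an absolute $C_1\ge1$, which suffices when $|w|\ge2C_1s$.

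Let $|w|<2C_1s$, and let $Y'$ be an independent copy of $Y$. With probability $\gtrsim1$ we have $1/(6C_1s)\le|Y-Y'|\le1/(2C_1s)$. Hence
\[
1-\rho^2=\mathbb E\big(1-\cos((Y-Y')w)\big)\gtrsim w^2/s^2.\qedhere
\]
\end{proof}

The following bound replaces the estimates that required $\min(\alpha,\beta)\ge4$ in \cite{JW}. It is based on the product \eqref{eq:H}, which also underlies the probabilistic model of \cite{MPP}.

\begin{lemma}\label{lem:minor}
Fix $\delta\in(0,1)$ and $A\ge1$. If $m$ is large enough in terms of $\delta$ and $A$, then
\[
|X(w)|\lesssim e^{-cm}(s/|w|)^A\qquad(\delta s\le|w|\le\pi).
\]
\end{lemma}

\begin{proof}
Let $r_j=|h_j(v+iw)|/h_j(v)$, so that $r_0=1$ and $r_N=|X(w)|$. Put $\rho=\varrho(w)$. Then $\rho\le1-2\eta$ for some $\eta=\eta(\delta)>0$. The ratios
\[
t_j=\frac{h_{j-1}(v)}{h_j(v)}=\int_0^je^{-xv}\,dx\Big/\int_0^{M+j}e^{-xv}\,dx
\]
are less than $1$ and increase with $j$. Also $t_j\asymp\min(js,1)$ for $j\le M$.

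\smallskip
{\it Case 1: $2\sqrt{t_N}\le\eta$.} Let $t=t_N$ and $1\le j\le N$. By \eqref{eq:newton}, the positive numbers
\[
\pi_k=\frac{P(kv)h_{j-k}(v)}{jh_j(v)}\qquad(1\le k\le j)
\]
have sum $1$. Since $P(kv)\le P(v)$ and $h_{j-k}(v)\le t^{k-1}h_{j-1}(v)$, we have $\pi_k\le t^{k-1}\pi_1\le t^{k-1}$. Apply \eqref{eq:newton} at $z=v+iw$, using Lemma \ref{lem:one} for $k=1$ and $|P(kz)|\le P(kv)$ for $k\ge2$. This gives
\[
r_j\le\rho\,r_{j-1}+\sum_{k=2}^jt^{k-1}r_{j-k}.
\]
Let $\lambda=\rho+2\sqrt t$. If $r_i\le\lambda^i$ for all $i<j$, then
\[
r_j\le\lambda^{j-1}\Big(\rho+\frac t{\lambda-t}\Big)\le\lambda^j .
\]
Thus $r_N\le\lambda^N$. Now $\lambda\le1-\eta$ and $\lambda^2\lesssim\rho+t\lesssim Ns/|w|$. Consequently
\[
r_N\lesssim(1-\eta)^{N-2A}N^A(s/|w|)^A,
\]
which is enough because $N\ge m$.

\smallskip
{\it Case 2: $2\sqrt{t_N}>\eta$.} Here $Ns\gtrsim1$ and $m\asymp1/s$, so it suffices to prove $r_N\lesssim s^{-2}e^{-c/s}$. Let $j=\min(N,\lceil s^{-2}\rceil)$ and $t=t_j\,j/(j+1)$. Then $t\gtrsim1$. Since $t_l$ increases, $h_l(v)t_j^l$ is largest at $l=j$. Therefore
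\[
t^{-j}H(t,v)\le t^{-j}h_j(v)t_j^j\sum_{l\ge0}\Big(\frac j{j+1}\Big)^l\le e(j+1)h_j(v).
\]
Cauchy's inequality for \eqref{eq:H} on the circle of radius $t$ gives
\[
|h_j(v+iw)|\le t^{-j}\exp\Big(\sum_{k\ge1}|P(k(v+iw))|\frac{t^k}k\Big)\le t^{-j}H(t,v)\,e^{-(1-\rho)P(v)t}.
\]
So $r_j\lesssim s^{-2}e^{-c/s}$, and we are done if $j=N$.

If $j<N$, then $M>s^{-2}$, so $v\ge s/2$ and $\sum_{l>j}e^{-lv}\le2s^{-1}e^{-1/(2s)}\le\frac12$. By \eqref{eq:prod}, $|h_N/h_j|\asymp1$ on the line $\re z=v$. Hence $r_N\lesssim r_j$.
\end{proof}

Near the saddle point we use Laplace's method in the following form. It is important that the functions may have complex Taylor coefficients.

\begin{lemma}\label{lem:laplace}
For each fixed $C_0\ge1$ there is $\delta\in(0,\frac14]$ with the following property. Let $\lambda\ge1$, and let $F,E$ be analytic on $|\zeta|\le\frac12$ with
\[
F(0)=F'(0)=E(0)=0,\quad |F|\le C_0\lambda,\quad |E|\le C_0,\quad \re F''(0)\ge\lambda/C_0 .
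\]
Then $|e^{F(iy)+E(iy)}|\lesssim e^{-\lambda y^2/(4C_0)}$ for $|y|\le\delta$. Moreover the integrals
\[
I_j(F,E)=\frac{F''(0)^{(j+1)/2}}{\sqrt{2\pi}}\int_{-\delta}^\delta(iy)^je^{F(iy)+E(iy)}\,dy
\]
satisfy $I_0=1+O(1/\lambda)$, $I_1=O(\lambda^{-1/2})$ and $I_2=-1+O(1/\lambda)$.
\end{lemma}

\begin{proof}
Write $F(iy)+E(iy)=-F''(0)y^2/2+U(y)$, and let $U_0(y)=iE'(0)y-iF'''(0)y^3/6$. For $|y|\le\frac14$, Cauchy's estimates give $|F''(0)|\lesssim\lambda$ and
\[
|U|+|U_0|\lesssim|y|+\lambda|y|^3,\qquad|U-U_0|\lesssim y^2+\lambda y^4 .
\]
Choose $\delta$ so that $|U|\le O(1)+\lambda y^2/(4C_0)$ for $|y|\le\delta$. This gives the pointwise bound, and also
\[
e^{F(iy)+E(iy)}=e^{-F''(0)y^2/2}(1+U_0(y))+O\big((y^2+\lambda^2y^6)e^{-\lambda y^2/(4C_0)}\big).
\]
The error term contributes $O(1/\lambda)$ to each $I_j$. The odd polynomial $U_0$ contributes nothing to $I_0$ and $I_2$, and $O(\lambda^{-1/2})$ to $I_1$. The remaining Gaussian integrals equal $1,0,-1$ up to $O(e^{-c\lambda})$.
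\end{proof}

We now introduce the continuous model with which $f$ will be compared. Put
\[
\xi=Mv=\beta g,\qquad n_*=NM\mu(\xi),\qquad\sigma_*^2=NM^2\phi''(\xi)\asymp N/s^2,
\]
and $X_*(w)=\psi_M(w)^Ne^{in_*w}$. For $|\zeta|\le\frac12$ define
\begin{gather*}
F(\zeta)=\Phi(v+s\zeta)-\Phi(v)+ns\zeta,\qquad E(\zeta)=\Phi_1(v+s\zeta)-\Phi_1(v),\\
F_*(\zeta)=N\phi(M(v+s\zeta))-N\phi(\xi)+n_*s\zeta .
\end{gather*}
Then $F''(0)=s^2\sigma^2\asymp m$ and $F_*''(0)=s^2\sigma_*^2\asymp N$. Lemma \ref{lem:EM} gives $F=O(m)$ and $E=O(1)$. By \eqref{eq:phibound} and \eqref{eq:sector}, $F_*''=O(N)$, so $F_*=O(N)$.

Choose an absolute $C_0$ so large that the hypotheses of Lemma \ref{lem:laplace} hold \emph{with $C_0/2$ in place of $C_0$}, both for $(F,E)$ with $\lambda=m$ (when $m\ge1$) and for $(F_*,0)$ with $\lambda=N$. From now on, $\delta$ is the absolute constant that the lemma attaches to $C_0$. By \eqref{eq:EM2},
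\begin{equation}\label{eq:Xlocal}
X(sy)=e^{F(iy)+E(iy)}(1+O(s)),\qquad X_*(sy)=e^{F_*(iy)}\qquad(|y|\le\delta).
\end{equation}

Since $\phi'$ is bounded on the convex set $\Omega$, for $z\in\D$ we have
\[
\Phi(z)-\Phi(0)-N\phi(Mz)=\int_0^N\big(\phi((M+x)z)-\phi(Mz)-\phi(xz)\big)\,dx=O(N^2s).
\]
In the same way $\Phi_1(z)-\Phi_1(0)=O(Ns)$. Cauchy's estimates now give
\begin{equation}\label{eq:close}
n-n_*=O(N^2),\quad \frac{\sigma^2}{\sigma_*^2}=1+O(Ns),\quad F-F_*=O(N^2s),\quad E=O(Ns).
\end{equation}

The last lemma identifies $R_N$ and $S_N$ as integrals in this model. It shows that $R_N/\gamma_N$ is the ratio of $b_N$ to its saddle point approximation in the sense of Daniels \cite{Dan}. For $N\ge5$ and $j=0,1,2$, let
\[
J_j^*=\frac{\sigma_*^{j+1}}{\sqrt{2\pi}}\int_{\mathbb R}(iw)^jX_*(w)\,dw=I_j(F_*,0)+W_j^*,
\]
where $W_j^*$ is the contribution of $|w|>\delta s$.

\begin{lemma}\label{lem:RS}
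For $N\ge5$ we have $W_j^*=O(e^{-cN})$ and
\begin{equation}\label{eq:RS}
R_N(\xi)=\gamma_NJ_0^*,\qquad S_N(\xi)=\frac{(J_1^*)^2-J_0^*J_2^*}{(J_0^*)^2}.
\end{equation}
Uniformly in $\xi\ge0$, the functions $R_N$ $(N\ge1)$ and $S_N$ $(N\ge5)$ are $\asymp1$ and equal $1+O(1/N)$.
\end{lemma}

\begin{proof}
For $N\ge5$ and $j\le2$,
\begin{equation}\label{eq:rhotail}
\sigma_*^{j+1}\int_{|w|>\delta s}|w|^j\varrho(w)^{N-1}dw\lesssim N^{3/2}\int_\delta^\infty\frac{y^j\,dy}{(1+c_0y^2)^{(N-1)/2}}\lesssim e^{-cN}.
\end{equation}
By Lemma \ref{lem:one}, this bounds $W_j^*$. The function $\psi_M^N$ is the Fourier transform of the density $\omega(x)=M^{-1}e^{-N\phi(\xi)-vx}b_N(x/M)$. Fourier inversion gives $J_j^*=\sqrt{2\pi}\,\sigma_*^{j+1}\omega^{(j)}(n_*)$, and \eqref{eq:RS} follows.

Every $\xi\ge0$ arises from some $M$ and real $n$: take $M$ large and $n=-\Phi'(\xi/M)$. So Lemma \ref{lem:laplace} proves the last assertion for all large $N$.

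For each remaining $N$, the functions are continuous on $[0,\infty)$. Since $b_N(x)=x^{N-1}/(N-1)!$ on $(0,1]$, their limits at infinity are $\gamma_N^2$ and $(N-1)/N$. Clearly $R_N>0$. It remains to show that $S_N>0$, that is, $b_Nb_N''<(b_N')^2$ on $(0,N/2]$ for $N\ge5$.

This is clear for $x\le1$. For $x>1$ put $a=b_{N-1}$. This function is positive and $C^1$ on $[x-1,x]$, and it is log-concave, being a convolution of log-concave functions. So $\ell=a'/a$ is nonincreasing on $[x-1,x]$. It is not constant there, since each polynomial piece of $a$ has degree $N-2$. From $b_N(x)=\int_{x-1}^xa$ and $b_N'(x)=\int_{x-1}^x\ell a$ we get
\[
\ell(x)b_N(x)<b_N'(x)<\ell(x-1)b_N(x).
\]
Hence, at $x$,
\[
b_Nb_N''=b_N\big(a(x)\ell(x)-a(x-1)\ell(x-1)\big)<b_N'\big(a(x)-a(x-1)\big)=(b_N')^2.\qedhere
\]
\end{proof}

\section{Proofs of the main results}\label{sec:proof}

Let $D_k=\log\big(p_k^2/(p_{k-1}p_{k+1})\big)$. In Sections \ref{sec:central}--\ref{sec:formula} we prove \eqref{eq:main}, together with the following form of \eqref{eq:second}: if $N\ge5$, $n\in[\frac12,NM/2]$ is real, and $k\ge1$ is an integer with $|k-n|\le\frac12$, then
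\begin{equation}\label{eq:Dk}
D_k=\frac{S_N(\xi)}{\sigma^2}(1+O(s)).
\end{equation}

We first assume that $m\ge m_0$, where $m_0$ is a large absolute constant. Lemma \ref{lem:minor} with $A=d+2$ shows that, for fixed $d$ and large $m$,
\begin{equation}\label{eq:tail}
\sigma\int_{\delta s<|w|\le\pi}(1+\sigma|w|)^d\,|X(w)|\,dw\lesssim e^{-cm}.
\end{equation}
By \eqref{eq:Xlocal} and Lemma \ref{lem:laplace},
\begin{equation}\label{eq:gauss}
|X(w)|\lesssim e^{-c\sigma^2w^2}\qquad(|w|\le\delta s).
\end{equation}
So $\Psi$ and its first three derivatives are bounded on $\mathbb R$. Moreover, for $j=0,1,2$,
\[
J_j:=\Psi^{(j)}(0)=\frac{\sigma^{j+1}}{\sqrt{2\pi}}\int_{-\pi}^\pi(iw)^jX(w)\,dw=I_j(F,E)+O(s)+W_j,
\]
where $W_j$ is the contribution of $|w|>\delta s$. We compare $J_j$ with $J_j^*$ one piece at a time.

\subsection{Estimate of the main terms $I_j$}\label{sec:central}

We claim that
\begin{equation}\label{eq:central}
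I_j(F,E)-I_j(F_*,0)=\begin{cases}O(s),&j=0,2,\\ O(s\sqrt m),&j=1.\end{cases}
\end{equation}
By \eqref{eq:close} and the choice of $C_0$, there is an absolute $\varepsilon\in(0,1)$ such that the pair
\[
\big(F_*+\tau(F-F_*),\ \tau E\big)
\]
satisfies the hypotheses of Lemma \ref{lem:laplace}, with constant $C_0$ and $\lambda=N$, for every complex $\tau$ with $|\tau|\le\tau_0:=2\varepsilon/(Ns)$.

If $Ns\ge\varepsilon$, then $1/N\le1/m\lesssim s$. In this case \eqref{eq:central} follows by applying Lemma \ref{lem:laplace} to the two terms separately.

If $Ns<\varepsilon$, then $m\asymp N$ and $\tau_0>2$. Let $I_j(\tau)$ be the integral attached to the pair above. It is analytic in $\tau$. On $|\tau|\le\tau_0$, Lemma \ref{lem:laplace} bounds $I_j(\tau)-I_j(0)$ by $O(1/N)$ for $j=0,2$, and by $O(N^{-1/2})$ for $j=1$. By the Schwarz lemma, the bound at $\tau=1$ is smaller by a factor $1/\tau_0\asymp Ns$. This is \eqref{eq:central}.

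\subsection{Estimate of the remainder terms $W_j$}

We claim that
\begin{equation}\label{eq:W}
W_j-W_j^*=O(s)\qquad(j=0,1,2).
\end{equation}
If $Ns\ge\varepsilon$, both terms are $O(e^{-cm})=O(s)$ by \eqref{eq:tail} and Lemma \ref{lem:RS}. So let $Ns<\varepsilon$. Then $m\asymp N$ and $\sigma\asymp\sigma_*\asymp\sqrt N/s$. We split the range at $w_1=\max(\delta s,N^{-2})$.

\smallskip
{\it Step 1. The range $\delta s<|w|\le w_1$.} Here $|w|\le N^{-2}$. By \eqref{eq:prod},
\[
X(w)=e^{inw}\prod_{l=1}^N\frac{\psi_{M+l}(w)}{\psi_l(w)}.
\]
Since $|\psi_l(w)-1|\le l|w|$ and $n-n_*=O(N^2)$,
\[
e^{i(n-n_*)w}\prod_{l=1}^N\psi_l(w)^{-1}=1+O(N^2|w|).
\]
The density proportional to $e^{-xv}$ on $[0,M+l]$ gives mass at most $l/M$ to $[M,M+l]$. Hence $|\psi_{M+l}-\psi_M|\le2l/M\le2Ns$. Replacing one factor at a time and using Lemma \ref{lem:one}, we obtain
\[
|X(w)-X_*(w)|\lesssim N^2|w|\varrho(w)^N+N^2s\varrho(w)^{N-1}\lesssim N^2s\varrho(w)^{N-1}.
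\]
Also $\sigma/\sigma_*=1+O(Ns)$. By \eqref{eq:rhotail}, this range contributes $O(N^2se^{-cN})=O(s)$ to $W_j-W_j^*$.

\smallskip
{\it Step 2. The range $|w|>w_1$.} By Lemmas \ref{lem:minor} and \ref{lem:one}, both $|X(w)|$ and $|X_*(w)|$ are $O(e^{-cN}(s/|w|)^4)$ on their ranges of integration. Each therefore contributes
\[
\lesssim N^{3/2}e^{-cN}\int_{w_1/s}^\infty y^{-2}\,dy\le N^{7/2}e^{-cN}s\lesssim s .
\]
This proves \eqref{eq:W}.

\subsection{The asymptotic formula}\label{sec:formula}

\begin{proof}[Proof of Theorem \ref{thm:main} and of \eqref{eq:Dk}]
Recall that $s\asymp m/n$. By \eqref{eq:A} and \eqref{eq:EM2}, for all values of the parameters,
\begin{equation}\label{eq:prefactor}
\frac{f(v)e^{nv}}{\sqrt{2\pi}\,\sigma}=\gamma_N\cA\,e^{O(s)}.
\end{equation}
Let $n_0\ge m_0^2$ be a large absolute constant. The following three cases cover everything.

\smallskip
{\it Case 1: $m\ge m_0$.} By \eqref{eq:central}, \eqref{eq:W} and $J_1^*=O(m^{-1/2})$,
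\[
J_0=J_0^*+O(s),\qquad J_1^2=(J_1^*)^2+O(s),\qquad J_2=J_2^*+O(s).
\]
Also $J_0^*=1+O(1/N)$. For integer $n$, formula \eqref{eq:main} now follows from \eqref{eq:cauchy}, \eqref{eq:prefactor} and \eqref{eq:RS}.

Next, $1/\sigma\lesssim s$, so $\Psi\ge\frac12$ on $[-2/\sigma,2/\sigma]$ and $(\log\Psi)'''$ is bounded there. By \eqref{eq:cauchy} and the mean value theorem, for some $y$ in this interval,
\[
\sigma^2D_k=-(\log\Psi)''(y)=\frac{J_1^2-J_0J_2}{J_0^2}+O(s)=S_N(\xi)+O(s).
\]
Since $S_N\asymp1$, this is \eqref{eq:Dk}.

\smallskip
{\it Case 2: $N<m_0$ and $n>n_0$.} Now $s\asymp1/n$ and $\sigma\asymp n$. By \eqref{eq:close}, $n_*=n+O(1)$ and $\sigma_*/\sigma=1+O(s)$. By \eqref{eq:logf}, $f(v)=M^Ne^{N\phi(\xi)}(1+O(s))/N!$. Inserting these into \eqref{eq:prefactor} and the definition of $R_N$ gives
\begin{equation}\label{eq:V}
R_N(\xi)\cA=V(n_*)(1+O(s)),\qquad\text{where }V(x)=\frac{M^{N-1}}{N!}b_N(x/M).
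\end{equation}
As $0<n_*/M\le N/2$, we have $V(n_*)\asymp n^{N-1}$. If $N=1$, then $p_n=V(n_*)=1$ and we are done.

Let $N\ge2$. Take $j=0$, or $j\in\{0,1,2\}$ if $N\ge5$. The rational function $(1-q)^j/\prod_{l=1}^N(1-q^l)$ has a pole of order $N-j$ at $1$. Its other poles are roots of unity, and their orders as poles are at most $\lfloor N/2\rfloor\le N-1-j$. So its coefficient of $q^u$, for any integer $u$, is
\[
\frac{u_+^{N-1-j}}{N!\,(N-1-j)!}+O\big((1+u_+)^{N-2-j}\big).
\]
The product $\prod_{l=1}^N(1-q^{M+l})$ expands into $\binom Ni$ monomials of the form $(-1)^iq^{iM+O(1)}$ for each $0\le i\le N$. Write $\nabla p_u=p_u-p_{u-1}$. Multiplying the two series gives
\[
\nabla^jp_u=V^{(j)}(n_*)+O(n^{N-2-j})\qquad\text{for integers }u=n+O(1).
\]
For $j=0$, this and \eqref{eq:V} give \eqref{eq:main}. For $N\ge5$, use the identity
\[
p_k^2-p_{k-1}p_{k+1}=\nabla p_{k+1}\,\nabla p_k-p_k\nabla^2p_{k+1}
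\]
and the bound $V^{(j)}(n_*)=O(n^{N-1-j})$. They yield
\[
1-e^{-D_k}=-(\log V)''(n_*)+O(n^{-3})=S_N(\xi)/\sigma_*^2+O(n^{-3}),
\]
which implies \eqref{eq:Dk}.

\smallskip
{\it Case 3: $n\le n_0$.} Here $s\asymp\sigma\asymp1$, so we only need $p_n/(R_N\cA)=O(1)$ and $D_k=O(1)$. These hold because $1\le p_u\le p(u)$ for $0\le u\le NM$, because $R_N\asymp1$, and because $\cA\gtrsim1$ by \eqref{eq:prefactor}.

\smallskip
Finally, \eqref{eq:main2} follows from \eqref{eq:main} and Lemma \ref{lem:RS}.
\end{proof}

\subsection{The expansion to all orders}

\begin{proof}[Proof of Theorem \ref{thm:exp}]
Define polynomials $U_j$ $(j\ge1)$ and $Q_j$ $(j\ge0)$ by
\[
U_j(y)=\sum_{\substack{k,l\ge0\\2k+l=j+2}}\frac{\Phi_k^{(l)}(v)}{l!\,\sigma^l}\,y^l,\qquad
\sum_{j\ge0}Q_j(y)x^j=\exp\Big(\sum_{j\ge1}U_j(y)x^j\Big),
\]
the second identity being one of formal series. By Lemma \ref{lem:EM} and Cauchy's estimates, $\Phi_k^{(l)}(v)/\sigma^l=O(m^{1-k-l/2})$ whenever $2k+l\ge3$. So $U_j$ and $Q_j$ have the parity of $j$, degree at most $3j$, and coefficients $O(m^{-j/2})$. Put
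\begin{equation}\label{eq:ak}
a_k=\frac{n^{k/2}}{\sqrt{2\pi}}\int_{\mathbb R}Q_{2k}(it)e^{-t^2/2}\,dt .
\end{equation}
Then $a_k=O((\sqrt n/m)^k)=O(\min(\alpha,1)^{-k})$. The substitution $(N,M,n,z)\mapsto(\lambda N,\lambda M,\lambda^2n,z/\lambda)$ multiplies $\Phi_k$ by $\lambda^{1-k}$, up to an additive constant when $k=1$. It therefore multiplies $U_j$ and $Q_j$ by $\lambda^{-j/2}$. So $a_k$ depends only on $\alpha$ and $\beta$.

For bounded $m$ the theorem follows from \eqref{eq:main2}, so let $m$ be large. Put
\[
\chi(t)=f(v+it/\sigma)\,e^{int/\sigma-\Phi(v)-\Phi_1(v)}.
\]
Then $|\chi(t)|\asymp|X(t/\sigma)|$, and \eqref{eq:cauchy} becomes
\begin{equation}\label{eq:chi}
p_{n+j}=\frac{\cA\,e^{jv}}{\sqrt{2\pi}}\int_{-\pi\sigma}^{\pi\sigma}\chi(t)e^{ijt/\sigma}\,dt .
\end{equation}
By \eqref{eq:tail} and \eqref{eq:gauss}, for fixed $d$ and $r$,
\begin{equation}\label{eq:chitail}
\int_{m^{1/6}<|t|\le\pi\sigma}(1+|t|)^d|\chi(t)|\,dt=O(m^{-r}).
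\end{equation}
For $|t|\le m^{1/6}$ put $\eta=m^{-1/2}(1+|t|)^3=O(1)$. Taylor's formula applied to \eqref{eq:EM1} gives
\[
\log\chi(t)=-\frac{t^2}2+\sum_{j=1}^{2r-1}U_j(it)+O(\eta^{2r}),
\]
and $U_j(it)=O(\eta^j)$. Exponentiating,
\begin{equation}\label{eq:edge}
\chi(t)=e^{-t^2/2}\Big(\sum_{j=0}^{2r-1}Q_j(it)+O\big(m^{-r}(1+|t|)^{6r}\big)\Big).
\end{equation}
Insert this into the formula \eqref{eq:chi} for $p_n$. The Gaussian integrals extend to $\mathbb R$ with error $O(m^{-r})$, and the odd polynomials integrate to zero. The theorem follows.
\end{proof}

\subsection{Differences and log-concavity}

\begin{proof}[Proof of Theorem \ref{thm:diff}]
Formula \eqref{eq:second} is \eqref{eq:Dk} with $k=n$. We obtain \eqref{eq:first} by summing outward from the center. By symmetry $D_k=D_{NM-k}$, and $\sum_{k=n}^{NM-n}D_k$ telescopes to $2\log(p_n/p_{n-1})$. So, with $k(x)$ the integer nearest to $x$,
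\[
\log\frac{p_n}{p_{n-1}}=\int_{n-1/2}^{NM/2}D_{k(x)}\,dx .
\]
Apply \eqref{eq:Dk} with $x$ in place of $n$. Its main term is positive. Its relative error is $O(m/n)$ on the whole interval, because $\min(N,\sqrt x)/x$ decreases. Now substitute $x=-\Phi'(\xi/M)$, so that $dx=-\sigma^2\,d\xi/M$. We find
\[
\log\frac{p_n}{p_{n-1}}=\Big(1+O\Big(\frac mn\Big)\Big)\frac1M\int_0^{M\tilde v}S_N(\xi)\,d\xi .
\]
The right side is $O(\tilde v)=O(m/n)$, so the same formula holds for $1-p_{n-1}/p_n$.

The function $S_N(\xi)$ is the derivative of $(\log b_N)'(N\mu(\xi))$, which vanishes at $\xi=0$ by the symmetry of $b_N$. This gives the first equality in \eqref{eq:first}. The second follows from $S_N=1+O(1/N)$. Since $S_N\asymp1$, we also see that $p_n-p_{n-1}\asymp\tilde vp_n$ once $n$ exceeds an absolute constant.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Part (i) follows from \eqref{eq:second} and symmetry, since $m/n\le n^{-1/2}$. Take $C$ to be an integer. If $n<C\le N$, then $p_k=p(k)$ for $k\le n+1$. So (ii) follows from (i), symmetry, and the inequality $p(n)^2\ge p(n-1)p(n+1)$ for $n\ge26$ \cite{Nic,DP}.

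For (iii) we compare with Hermite polynomials, following the idea of \cite{GORZ}. Call the Jensen polynomial $\mathcal J$. Reversing its coefficients replaces $n$ by $NM-n-d$, so we may assume $n\le NM/2$. By \eqref{eq:chi},
\[
\frac{\sigma^d}{\cA}\,\mathcal J\Big(-e^{-v}\Big(1-\frac Y\sigma\Big)\Big)=\frac1{\sqrt{2\pi}}\int_{-\pi\sigma}^{\pi\sigma}\chi(t)\big(Ye^{it/\sigma}+\sigma(1-e^{it/\sigma})\big)^d\,dt .
\]
We have $e^{it/\sigma}=1+O(|t|/\sigma)$ and $\sigma(1-e^{it/\sigma})=-it+O(t^2/\sigma)$. By \eqref{eq:chitail} and \eqref{eq:edge} with $r=1$, the coefficients of this real polynomial are within $O(m^{-1/2})$ of those of
\[
\frac1{\sqrt{2\pi}}\int_{\mathbb R}(Y-it)^de^{-t^2/2}\,dt .
\]
This is the monic Hermite polynomial of degree $d$, whose zeros are real and simple. That property survives small real perturbations of the coefficients, so it holds for $\mathcal J$ once $m$ is large in terms of $d$.
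\end{proof}

\end{document}
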